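# Matrix hydrodynamics of the Bose–Einstein condensate: a closed model to all orders beyond the mean-field approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closure problem for the hydrodynamics of a Bose–Einstein condensate is considered for a smooth, possibly anisotropic, short-range interaction. A closed model is obtained by letting the order parameter of the nonlocal Gross–Pitaevskii equation take values in $D\times D$ matrices. The model contains no new interaction constants. It is proved to reproduce the concentration, current, pressure and tensors of every rank of the many-particle Schrödinger dynamics with error $O(\rho^{-K-1})$. Here $K$ is arbitrary and $\rho$ is the number of particles per interaction volume. The size $D$ is bounded independently of the volume of the gas and can be kept below any positive power of $\rho$. The estimate holds for volumes up to $\rho^{1-\theta}$, for any $\theta>0$. In a fixed box the models converge to the exact dynamics at arbitrary interaction strength. Conversely, no model with a fixed number of fields can improve the order of the mean-field error.

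**Keywords:** quantum hydrodynamics, closure problem, quantum fluctuations, pressure evolution equation, mean-field approximation.

## I. Introduction

The Gross–Pitaevskii (GP) equation describes a Bose–Einstein condensate (BEC) by one complex field, or by the concentration and velocity of a fluid [1]. It omits the correlations between particles, known as quantum fluctuations. The exact hydrodynamic equations contain these correlations, but they form an infinite hierarchy. We ask whether finitely many fields on physical space can replace this hierarchy with a controlled error.

Andreev [2] proposed a model of four equations, for the concentration, the velocity, the pressure and a third rank tensor; see also Ref. [3]. The interaction is expanded up to the third order in its radius, and the fluctuations are attributed to a constant $g_4\sim\int U''(r)\,d\mathbf r$. No error estimate is given. Ref. [2] leaves open the extension to higher ranks and orders, and the role of the interaction in the pressure equation.

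Rigorous corrections to the mean-field dynamics are known in other forms. Following Hepp [4], Ginibre and Velo [5] expanded the evolution of coherent states to all orders. Paul and Pulvirenti [6] and Boßmann, Petrat, Pickl and Soffer [7] obtained all orders at fixed particle number. These expansions are stated for a fixed condensate profile. The simplest of them [7] requires two-point functions on $\mathbb R^6$ and their iterated integrals. Petrat, Pickl and Soffer [8] justified the Bogoliubov approximation for volumes much smaller than $\rho^{1/3}$. The mean-field order has been treated in the thermodynamic limit [9] and in the Euler limit [10].

There are also computational schemes. Bogoliubov methods [11,12] give the first correction. Phase space methods [13,14] average over random fields and need further corrections at higher orders.

Here we construct one deterministic equation on physical space which is accurate to any prescribed order. The bound on its number of components does not grow with the volume. We know of no earlier closure with these properties. We also show that the number of components must grow with the accuracy.

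Several ideas are borrowed. Operator field equations were solved directly by Bender and Sharp [15]. Our use of a small periodic cell resembles the volume reduction of Eguchi and Kawai [16]. The norms in Sec. IV A come from white noise analysis [17], and Sec. IV C follows Refs. [4,5]. The topological argument in Sec. VI is standard in approximation theory [18].

Section II presents the exact hierarchy. Section III gives the model and three theorems, which are proved in Secs. IV–VI. Section VII summarizes the results and their limits.

## II. Hydrodynamic hierarchy and its mean-field closure

### A. Derivation of the hierarchy from the microscopic field equation

We set $\hbar=m=1$ and take the interaction radius as the unit of length. The bosons occupy a periodic box $\Lambda$ of side $L\ge1$. Functions on $\Lambda$ are regarded as periodic functions on $\mathbb R^3$. The Hamiltonian is

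$$H=\sum_i\left(-\tfrac12\Delta_i+V(x_i,t)\right)+\eta\,\lambda(t)\sum_{i<j}U_L(x_i-x_j),\qquad \eta=1/\rho .\tag{1}$$

Here $U$ is a real, even Schwartz function and $U_L$ is its periodization. Neither isotropy nor a sign is assumed. The continuous factor $\lambda(t)$ allows the interaction to be tuned in time.

The initial state $\Omega$ is the coherent state with amplitude $\sqrt\rho\,\varphi_0$. Let $\hat\Phi$ be $\sqrt\eta$ times the Heisenberg field operator. It satisfies

$$i\partial_t\Phi=\left(-\tfrac12\Delta+V+W\right)\Phi,\qquad W=\lambda\,U*(\Phi^\dagger\Phi),\tag{2}$$

with

$$\hat\Phi(x,0)=\varphi_0(x)+\sqrt\eta\,b(x),\qquad b(x)\Omega=0.\tag{3}$$

The field $b$ obeys the canonical commutation relations. We call the excitations created by $b^\dagger$ *quanta*, and denote their number by $\mathcal N$.

For an operator or matrix solution of Eq. (2), define the $\nu$-particle correlation functions

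$$G[\Phi](x_1,\dots,x_\nu;y_1,\dots,y_\nu)=\big\langle\Phi(y_\nu)\cdots\Phi(y_1)\Omega,\ \Phi(x_\nu)\cdots\Phi(x_1)\Omega\big\rangle .\tag{4}$$

Put $x_\pm=x\pm\xi/2$ and $f(x,\xi)=G(x_+;x_-)$. The hydrodynamic tensors, in units of $\rho$, are

$$M^{\alpha_1\dots\alpha_r}(x)=(-i)^r\,\partial_{\xi_{\alpha_1}}\cdots\partial_{\xi_{\alpha_r}}f(x,\xi)\big|_{\xi=0}.\tag{5}$$

Ranks $0,1,2$ give the concentration $n$, the current $j$ and the momentum flux $\Pi$. The pressure and the third rank tensor of Ref. [2] are obtained from ranks $2$ and $3$ by passing to the comoving frame and separating the Bohm terms.

Since $W$ is Hermitian, Eq. (2) gives

$$\partial_tf-i\nabla_x\!\cdot\!\nabla_\xi f=-i[V(x_+)-V(x_-)]f-i\lambda\int[U(x_+-z)-U(x_--z)]\,G(x_+,z;x_-,z)\,dz.\tag{6}$$

The Taylor coefficients in $\xi$ form the hierarchy. Its first two members are

$$\partial_tn+\nabla\cdot j=0,\qquad \partial_tj^\alpha+\partial_\beta\Pi^{\alpha\beta}=-n\,\partial^\alpha V-\lambda\int\partial^\alpha U(x-z)\,n_2(x,z)\,dz,\tag{7}$$

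where $n_2(x,z)=G(x,z;x,z)$. No commutation relation is used in passing from Eq. (2) to Eq. (6).

### B. Interaction terms in the mean-field approximation

The scalar solution $\varphi$ of Eq. (2) with initial value $\varphi_0$ is the solution of the nonlocal GP equation. For this solution the right-hand side of Eq. (6) is $-i[w(x_+)-w(x_-)]f$, where $w=V+\lambda U*n$. The right-hand sides at ranks two and three are

$$-j^\alpha\partial^\beta w-j^\beta\partial^\alpha w,\qquad -(\Pi^{\alpha\beta}\partial^\gamma w+\text{cyclic})+\tfrac14 n\,\partial^\alpha\partial^\beta\partial^\gamma w .\tag{8}$$

The terms containing $\nabla w$ describe a common acceleration and drop out in the comoving frame. Thus an uncorrelated condensate has no interaction term in its pressure equation, at any order in the interaction radius.

The last term in Eq. (8) could give a source $n\,\partial^\delta n$ of the kind multiplied by $g_4$ in Ref. [2]. Its coefficient is proportional to $\int z^\delta\partial^\alpha\partial^\beta\partial^\gamma U(z)\,dz$, which vanishes by integration by parts. The analogous coefficient at rank five vanishes as well. For a smooth potential these terms therefore cannot represent the quantum fluctuations.

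We make one assumption, which concerns only the classical problem.

**Assumption.** On $[0,T]$, the functions $\lambda$, $V$, $\varphi$ and all their spatial derivatives are continuous in time and bounded independently of $\rho$ and $L$.

For smooth data this holds for every $T$ if $L$ is fixed, or if $V$ and $\varphi_0$ have a fixed period. Zeros of $\varphi$ are allowed, so dark solitons and vortices are included. Constants below may depend on these bounds, on $U$ and $T$, and on the indices of the estimates.

## III. Matrix hydrodynamic equations: a closed model beyond the mean-field approximation

Choose an integer $K\ge1$ and a number $\kappa\ge1$. Define the cell size

$$\ell=L/\lceil L/\kappa\rceil .$$

Then $\ell=L$ if $L\le\kappa$, and $\kappa/2\le\ell\le\kappa$ otherwise. Keep the wave vectors $k\in(2\pi/\ell)\mathbb Z^3$ with $|k|\le\kappa$. There are at most $8\kappa^6$ of them.

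Let $\mathbb C^D$ have an orthonormal basis labelled by occupation numbers $(n_k)$ with $\sum n_k\le K$. Its dimension obeys

$$D\le(9\kappa^6)^K\tag{9}$$

for every $L$. Let $\Omega$ denote the vector with all $n_k=0$. Let $\mathsf b_k$ be the matrix that lowers $n_k$ by one, with coefficient $\sqrt{n_k}$.

The model is Eq. (2) for a $D\times D$ matrix field $\Phi$, with initial value

$$\Phi(x,0)=\varphi_0(x)\,\mathbb 1+\sqrt\eta\;\ell^{-3/2}\sum_{|k|\le\kappa}e^{ik\cdot x}\,\mathsf b_k.\tag{10}$$

This is a classical system of $2D^2$ real fields. The matrix $\int_\Lambda\Phi^\dagger\Phi\,dx$ is conserved, so $W$ and its derivatives stay bounded. Hence the smooth solution exists for all times.

The hydrodynamic functions of the model are given by Eqs. (4) and (5). They satisfy the whole hierarchy (6) exactly. In particular, the continuity and Euler equations (7) hold with

$$n(x)=\|\Phi(x)\Omega\|^2\ge0,\qquad n_2(x,z)=\|\Phi(z)\Phi(x)\Omega\|^2\ge0 .$$

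**Theorem 1 (accuracy to all orders).** *Fix $K\ge1$ and $r\ge0$. There is $\delta>0$ with the following property. For all $\nu,\sigma,R$ and $0<\theta<1$ there are $C$ and $\rho_0$ such that*

$$\big|\partial^\alpha\big(G[\Phi]-G[\hat\Phi]\big)\big|\le C\left(\rho^{-K-1}+\rho^{-1}\kappa^{-\sigma}\right)\tag{11}$$

*whenever $\rho\ge\rho_0$, $L^3\le\rho^{1-\theta}$ and $\kappa\le\rho^\delta$. The bound holds for $|\alpha|\le r$, for $t\in[0,T]$, and for any $2\nu$ points in a ball of radius $R$.*

Take $\kappa=\rho^\varepsilon$ with any $0<\varepsilon\le\delta$, and $\sigma=K/\varepsilon$. Then all tensors up to rank $r$ have pointwise error $O(\rho^{-K-1})$, while $D\le9^K\rho^{6K\varepsilon}$. The choice $K=1$ gives the Bogoliubov correction, including its action on the condensate. Larger $K$ gives the interactions between excitations.

**Theorem 2 (arbitrary interaction strength).** *Fix any $\rho>0$, $L$, $T$ and any rank. Then*

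$$\limsup_{\kappa\to\infty}\ \sup_{x,\ t\le T}\big|M[\Phi]-M[\hat\Phi]\big|$$

*tends to zero faster than every exponential as $K\to\infty$.*

The last theorem concerns the uniform gas, with $V=0$ and $\varphi_0=1$, driven by $\lambda(t)$. In this gas the kinetic pressure tensor equals $\Pi$. We denote its trace by $p$.

A *model with $F$ fields* assigns to the drive on $[0,1]$ a state in $\mathbb R^F$, continuously on finite-dimensional families of drives. It then predicts $p(2)$ from this state and the drive on $[1,2]$. Both steps may depend arbitrarily on $\rho$ and $L$.

**Theorem 3 (no fixed closure).** *Let $U\ne0$, and fix $F$ and $\theta$. There are $c,L_0,\rho_0>0$ and a compact family of smooth drives with the following property. If $\rho\ge\rho_0$ and $L_0^3\le L^3\le\rho^{1-\theta}$, then every model with $F$ fields makes an error of at least $c/\rho$ in $p(2)$ for some drive in the family.*

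The GP equation already has error $O(1/\rho)$. Hence a system of four tensor equations, with $F=20$, cannot improve this order for any choice of its coefficients. The same holds at every fixed higher rank.

Theorem 3 also applies to the matrix model. In the uniform gas $\Phi(x,t)$ is a known unitary conjugate of $\Phi(0,t)$, so $F=2D^2$. The growth of $D$ in Theorem 1 is therefore necessary.

## IV. Derivation of the error estimate at high density

We expand the exact field and the matrix field in powers of $\sqrt\eta$. We first compare the coefficients, uniformly in $L$, and then estimate the two remainders.

### A. Estimates for local operator fields

Work in the Fock space over $L^2(\mathbb R^3)$. Put

$$\mathfrak h=1+x^2-\Delta,\qquad |g|_a=\|\mathfrak h^{a/2}g\|,\qquad\|\Psi\|_q=\|\Gamma(\mathfrak h^q)\Psi\|,$$

where $\Gamma(\mathfrak h^q)$ applies $\mathfrak h^q$ to each quantum. Let $\mathcal D$ be the space on which all $\|\cdot\|_q$ are finite. Since $\mathfrak h\ge4$, the usual number operator bounds give

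$$\|b^\dagger(g)\Psi\|_q\le|g|_{2q}\|\Psi\|_{q+1},\qquad\|b(g)\Psi\|_q\le|g|_{-2q}\|\Psi\|_{q+1}.\tag{12}$$

Consider a field $A(x)$ on $\mathcal D$, with smeared adjoint $A^\dagger(g)=\int gA^\dagger dx$. We write $A=\mathcal O(\epsilon)$ if, for each $q$, there is $a$ such that for each $\alpha$ there is $q'$ with

$$\|\partial^\alpha A(x)\Psi\|_q\le C\epsilon\,\langle x\rangle^a\|\Psi\|_{q'},\qquad\|A^\dagger(g)\Psi\|_q\le C\epsilon\,|g|_a\|\Psi\|_{q'}.\tag{13}$$

Here $\langle x\rangle=(1+x^2)^{1/2}$. The constants and exponents must be independent of $\rho,L,\kappa,t$. It is essential that $a$ does not depend on $\alpha$. The scalar field $\varphi$ is $\mathcal O(1)$.

**Lemma 1.** *(a) If $A_i=\mathcal O(\epsilon_i)$, then $\big(U*(A_1^\dagger A_2)\big)A_3=\mathcal O(\epsilon_1\epsilon_2\epsilon_3)$.*

*(b) Let $h=-\frac12\Delta+V+\lambda U*|\varphi|^2$. If $A(0)$ and the continuous source $S(t)$ are $\mathcal O(\epsilon)$, then*

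$$i\partial_tA=hA+\lambda\varphi\,U*(\bar\varphi A+\varphi A^\dagger)+S\tag{14}$$

*has a unique solution, and $A=\mathcal O(\epsilon)$ on $[0,T]$.*

*Proof.* By linearity, take all $\epsilon$ equal to one. The eigenvalues $\mu_j$ of $\mathfrak h$ satisfy $\sum\mu_j^{-4}<\infty$. Expand a $\mathcal D$-valued Schwartz function $Y$ in Hermite functions. The second bound in Eq. (13) and the Cauchy–Schwarz inequality give

$$\Big\|\int A^\dagger(y)Y(y)\,dy\Big\|_q\le C\,|Y|_{a+4;q'},\tag{15}$$

where the values of $Y$ are measured in $\|\cdot\|_{q'}$.

(a) Put $E=U*(A_1^\dagger A_2)$. Apply Eq. (15) to $Y(y)=\partial^\alpha U(x-y)A_2(y)\Psi$. Only $a+4$ derivatives of $A_2$ occur, so

$$\|\partial^\alpha E(x)\Psi\|_q\le C_\alpha\langle x\rangle^{a_1}\|\Psi\|_{q_1}$$

with $a_1,q_1$ independent of $\alpha$. The same holds for $E^\dagger=U*(A_2^\dagger A_1)$. The Leibniz rule now gives the first bound in Eq. (13) for $EA_3$. The second follows from Eq. (15) for $A_3^\dagger$, with $Y=gE^\dagger\Psi$.

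(b) Let $X_{s,a}$ have squared norm $\sum_{|\alpha|\le s}|\partial^\alpha g|_{-a}^2$. Multiplication by a function with bounded derivatives, convolution with $U$, and $e^{it\Delta/2}$ for $|t|\le T$ are bounded on $X_{s,a}$. Indeed, they are bounded in the norm $|\cdot|_a$, which is equivalent to $\sum_{|\alpha|+|\beta|\le a}\|x^\alpha\partial^\beta g\|$. Duality and the Leibniz rule give the claim. These bounds extend to Hilbert-space-valued functions.

Growth at most $\langle x\rangle^a$ of $s$ derivatives implies a bound in $X_{s,a+2}$. Conversely, Sobolev embedding gives

$$|\partial^\alpha g(x)|\le C\langle x\rangle^a\|g\|_{X_{|\alpha|+a+3,\,a}}.$$

The second bound in Eq. (13) controls $A^\dagger\Psi$ in $X_{0,a+4}$. Thus, after changing $a$, Eq. (13) says that $A\Psi$ is controlled in every $X_{s,a}$ and $A^\dagger\Psi$ is controlled in $X_{0,a}$.

For fixed $\Psi$, Eq. (14) and its adjoint form a closed linear system for $(A\Psi,A^\dagger\Psi)$. Its Dyson series converges in $X_{0,a}\oplus X_{0,a}$ and gives the unique solution. Uniqueness also preserves the adjoint relation. Every derivative of $U*(\varphi A^\dagger\Psi)$ then grows at most like $\langle x\rangle^a$. Treat this term as a source in Eq. (14). A second Dyson series bounds $A\Psi$ in $X_{s,a+2}$ for every $s$. ∎

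### B. Comparison of the expansion coefficients

We place both initial fields in this Fock space. Choose a smooth real function $\chi$ that equals one on $[-\frac14,\frac14]^3$, vanishes outside $(-\frac34,\frac34)^3$, and satisfies $\sum_{m\in\mathbb Z^3}\chi(y+m)^2=1$. Put $\chi_\ell(y)=\chi(y/\ell)$. The functions $e_k=\ell^{-3/2}\chi_\ell e^{ik\cdot y}$, with $k\in(2\pi/\ell)\mathbb Z^3$, are orthonormal. Define

$$B_{\ell,\kappa}(x)=\ell^{-3/2}\sum_{|k|\le\kappa}e^{ik\cdot x}\,b(e_k).$$

The field $B_\infty=B_{L,\infty}$ is a copy of the exact field $b$ of the box. Put $B=B_{\ell,\kappa}$ and $B_K=PBP$, where $P$ projects on at most $K$ quanta. The states with at most $K$ quanta in the retained modes form an invariant copy of $\mathbb C^D$. On this subspace $B_K$ is the matrix field in Eq. (10).

**Lemma 2.** *The fields $B$, $B_K$ and $B_\infty$ are $\mathcal O(1)$. For every $\sigma$, $B-B_\infty=\mathcal O(\kappa^{-\sigma})$.*

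*Proof.* We have $B_{\ell,\kappa}=T_{\ell,\kappa}b$, where

$$T_{\ell,\kappa}g(x)=\ell^{-3}\sum_{|k|\le\kappa}e^{ik\cdot x}\,\widehat{\chi_\ell g}(k),\qquad T^*_{\ell,\kappa}g(y)=\chi_\ell(y)\,\ell^{-3}\sum_{|k|\le\kappa}e^{ik\cdot y}\,\hat g(k).$$

By Eq. (12), it suffices to estimate $\partial^\alpha Tg(x)$ pointwise and $T^*g$ in the norms $|\cdot|_{2q}$, in terms of Schwartz norms of $g$. The identity map satisfies these estimates, so $b=\mathcal O(1)$.

Poisson summation gives $T_{\ell,\infty}g(x)=\sum_m(\chi_\ell g)(x+\ell m)$. This function has bounded derivatives and equals $g$ on $[-\ell/4,\ell/4]^3$. The derivatives of $(T_{\ell,\infty}-1)g$ are therefore bounded by $C\ell^{-\sigma}\langle x\rangle^\sigma$. Also,

$$(T^*_{\ell,\infty}-1)g=(\chi_\ell-1)g+\chi_\ell\sum_{m\ne0}g(\cdot+\ell m).$$

This expression involves $g$ only at distances at least $\ell/4$ from the origin. It is $O(\ell^{-\sigma})$ in every Schwartz norm. Hence $B_{\ell,\infty}-b=\mathcal O(\ell^{-\sigma})$, and the same holds with $L$ in place of $\ell$.

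Both $\hat g$ and $\widehat{\chi_\ell g}$ decay faster than every power, uniformly in $\ell\ge1/2$. The terms with $|k|>\kappa$ thus contribute $O(\kappa^{-\sigma})$. In $T^*$, the support of $\chi_\ell$ costs only a fixed power of $\ell\le\kappa$, which is absorbed by increasing $\sigma$.

Either $\ell=L$, or both $\ell$ and $L$ are at least $\kappa/2$. This proves the bound on $B-B_\infty$. Finally, $P$ is a contraction in every $\|\cdot\|_q$. ∎

Let $A$ be any of these three fields. Substitute $\Phi=\sum_m\eta^{m/2}\Phi_m[A]$ into Eq. (2), with initial value $\varphi_0+\sqrt\eta A$. Then $\Phi_0=\varphi$. For $m\ge1$, the coefficient $\Phi_m$ solves Eq. (14) with

$$S_m=\lambda\sum_{\substack{m_1+m_2+m_3=m\\ m_1,m_2,m_3<m}}\big(U*(\Phi_{m_1}^\dagger\Phi_{m_2})\big)\Phi_{m_3}.\tag{16}$$

The initial values are $\Phi_1(0)=A$ and $\Phi_m(0)=0$ for $m\ge2$.

Lemma 1 and induction give $\Phi_m[A]=\mathcal O(1)$. The difference of the sources for $B$ and $B_\infty$ is a sum of products, each containing one difference of lower order. Hence $\Phi_m[B]-\Phi_m[B_\infty]=\mathcal O(\kappa^{-\sigma})$.

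Let $G_m[A]$ be the coefficient of $\eta^{m/2}$ in Eq. (4). For points in a fixed ball about the origin we obtain

$$|\partial^\alpha G_m[A]|\le C,\qquad|\partial^\alpha(G_m[B]-G_m[B_\infty])|\le C\kappa^{-\sigma}.\tag{17}$$

A translation replaces $V$ and $\varphi$ by their translates and multiplies the mode operators by phases. The latter change is unitary and fixes $\Omega$. Thus Eq. (17) holds in every ball of that radius.

The coefficient $G_0$ is the same for all three fields. Odd coefficients vanish, because $\Phi_m$ changes the parity of $\mathcal N$ by $m$.

For finitely many modes, Eq. (16) expresses $\Phi_m$ as a linear combination of products of $m$ mode operators. Its scalar coefficients are the same for $B$ and $B_K$. A product of $m$ such operators leading from $\Omega$ back to $\Omega$ never passes through more than $m/2$ quanta. Therefore

$$G_m[B_K]=G_m[B]\qquad(m\le2K+1).\tag{18}$$

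### C. Remainder for the Schrödinger dynamics

**Lemma 3.** *If $L^3\le\rho^{1-\theta}$, then, for the points and derivatives in Theorem 1,*

$$G[\hat\Phi]=\sum_{m\le2K+1}\eta^{m/2}G_m[B_\infty]+O(\eta^{K+1}).\tag{19}$$

*Proof.* Work in the Fock space of the box and put $\beta=\Phi_1[B_\infty]$. Shifting the field by $\varphi$ and removing the quadratic evolution gives the standard representation [4,5]

$$\hat\Phi=\varphi+\sqrt\eta\,\mathcal W^\dagger\beta\,\mathcal W,\qquad i\partial_t\mathcal W=(\sqrt\eta H_3+\eta H_4)\mathcal W,\qquad\mathcal W(0)=1.\tag{20}$$

Here $\mathcal W$ is unitary and

$$H_3=\int_\Lambda\beta^\dagger w_1\beta\,dx,\qquad H_4=\frac12\int_\Lambda\beta^\dagger w_2\beta\,dx,$$

with $w_1=\lambda U*(\bar\varphi\beta+\varphi\beta^\dagger)$ and $w_2=\lambda U*(\beta^\dagger\beta)$.

*Dependence on the volume.* Write $\beta=\beta_-+\beta_+$, where $\beta_-=ub$ and $\beta_+=vb^\dagger$. The Dyson series of Eq. (14) bounds $u$ and $v$ on $L^2(\Lambda)$, uniformly in $L$. The operator $v$ starts from zero, and its source contains a convolution with $U$. Hence $v:L^2\to H^2$ is uniformly bounded. Sobolev embedding gives $\sup_x\|v(x,\cdot)\|_{L^2}\le C$.

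All operators in this proof change $\mathcal N$ by a bounded amount. We say that such an operator has *size* $X$ if its norm on states with at most $J$ quanta is at most $C_JX$. Its adjoint then has the same size. The *column* of a field $A$ is the map $\Psi\mapsto A(\cdot)\Psi$ into square-integrable Fock-valued functions on $\Lambda$.

The columns of $\beta_-$ and $\beta_+^\dagger$ have size $1$. Each operator $\beta_+(x)$ has size $1$, so the columns of $\beta_+$ and $\beta$ have size $L^{3/2}$. Since $U_L$ is bounded in $L^1$ and $L^\infty$, each $w_1(x)$ and $w_2(x)$ has size $1$. The Cauchy–Schwarz inequality shows that $H_4$ has size $L^3$.

Next, write

$$H_3=\int\beta^\dagger w_1\beta_-+\int\beta_-^\dagger w_1\beta_++\int\beta_+^\dagger w_1\beta_+ .$$

The first two terms have size $L^{3/2}$. Let $w_-=\lambda U*(\bar\varphi\beta_-+\varphi\beta_+^\dagger)$ be the annihilating part of $w_1$. Its column has size $1$. The third term is the integral of

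$$\beta_+^\dagger w_-\beta_+=\beta_+^\dagger\beta_+w_-+[w_-,\beta_+]\,\beta_+^\dagger,$$

plus its adjoint. The commutator is a bounded scalar function. Each product ends in a column of size $1$, so its integral has size $L^{3/2}$. Thus $H_3$ has size $L^{3/2}$.

Define $\Psi_0=\Omega$, $\Psi_{-1}=0$, and

$$i\partial_t\Psi_m=H_3\Psi_{m-1}+H_4\Psi_{m-2},\qquad\Psi_m(0)=0\quad(m\ge1).$$

Then $\Psi_m$ has at most $3m$ quanta and norm at most $C_mL^{3m/2}$. For $\Psi^{(J)}=\sum_{m\le J}\eta^{m/2}\Psi_m$, unitarity and Duhamel's formula give

$$\|\mathcal W\Omega-\Psi^{(J)}\|\le C_J(\eta L^3)^{(J+1)/2}\le C_J\,\rho^{-\theta(J+1)/2}.\tag{21}$$

*Passage to pointwise values.* In the $N$-particle sector, every derivative of the potential energy is bounded by a polynomial in $N$. Differentiating the Schrödinger equation and using induction shows that Sobolev norms grow by at most polynomial factors in $N$. In the initial coherent state, the moments of the particle number and kinetic energy are polynomially bounded in $\rho L^3$. Sobolev embedding therefore bounds the derivatives of $G[\hat\Phi]$ through order $r+1$ by a fixed power of $\rho$.

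Average $\partial^\alpha G[\hat\Phi]$ in each variable over a width equal to a sufficiently large fixed power of $\eta$. This changes it by $O(\eta^{K+1})$. By Eq. (17), the same holds for each $\partial^\alpha G_m$.

The averaged function is $\langle\mathcal W\Omega,Q\mathcal W\Omega\rangle$, where $Q$ is a product of $2\nu$ smeared fields $\varphi+\sqrt\eta\beta$ and their adjoints. The operator $Q$ has size $\rho^{\gamma}$, with $\gamma$ independent of $J$. Conservation of the particle number gives $\|Q\mathcal W\Omega\|\le C\rho^{\gamma}$, after increasing $\gamma$ if necessary.

By Eq. (21), replacing $\mathcal W\Omega$ by $\Psi^{(J)}$ costs at most $C_J\rho^{\gamma-\theta(J+1)/2}$. The result is a polynomial in $\sqrt\eta$. Its terms of order greater than $J$ obey the same bound.

Its coefficients of order $m\le J$ are the averages of $\partial^\alpha G_m[B_\infty]$. Indeed, insert the Dyson series of $\mathcal W$ into Eq. (20). The resulting formal series satisfies Eq. (2) order by order. Its coefficients thus solve Eqs. (14) and (16), whose solution is unique.

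Choose $J\ge2K+1$ with $\theta(J+1)/2\ge\gamma+K+1$. The terms with $2K+2\le m\le J$ are $O(\eta^{K+1})$ by Eq. (17). This proves Eq. (19). ∎

### D. Remainder for the matrix equation

Put $J=2K+5$ and $s=r+2$. Let $\Phi^{(J)}=\sum_{m\le J}\eta^{m/2}\Phi_m[B_K]$, restricted to $\mathbb C^D$.

The retained modes have support and wave vectors of size $O(\kappa)$. Hence $\|\Psi\|_q\le C\kappa^{2qK}\|\Psi\|$ on $\mathbb C^D$. Apply Eq. (13) at $x=0$ and then translate. This gives

$$\sup_x\|\partial^\alpha\Phi_m(x)\|_{\rm op}\le C\kappa^{c}\qquad(m\le J,\ |\alpha|\le s),$$

where $c$ depends only on $K$ and $r$. Choose $\delta$ so that $c\delta\le1/4$ and $6K\delta\le1$. Then $D\le C\rho$, and the derivatives of $\Phi^{(J)}$ through order $s$ are uniformly bounded in operator norm.

Let $\|\cdot\|_*$ be the $H^s(\Lambda)$ norm built from the Frobenius matrix norm. The residual of $\Phi^{(J)}$ in Eq. (2) contains only orders above $J$. Its norm is at most

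$$C(DL^3)^{1/2}\,\eta^{(J+1)/2}\kappa^{3c}\le C\eta^{K+5/4}.$$

Put $Z=\Phi-\Phi^{(J)}$, so that $Z(0)=0$. The difference of the nonlinear terms is

$$W[\Phi]Z+\big(W[\Phi]-W[\Phi^{(J)}]\big)\Phi^{(J)}.$$

Let the derivatives of $W$ fall on $U$. Use Young's inequality, Sobolev embedding and $\|AA'\|_{\rm F}\le\|A\|_{\rm op}\|A'\|_{\rm F}$. We obtain

$$\frac{d}{dt}\|Z\|_*\le C(1+\|Z\|_*)^2\|Z\|_*+C\eta^{K+5/4},$$

with $C$ independent of $D$ and $L$. For large $\rho$, Gronwall's inequality and continuity give $\|Z\|_*\le C\eta^{K+5/4}$ on $[0,T]$.

Consequently $G[\Phi]-G[\Phi^{(J)}]=O(\eta^{K+1})$, together with $r$ derivatives. The function $G[\Phi^{(J)}]$ is a polynomial in $\sqrt\eta$. Its coefficients are vacuum expectations of products of the fields $\Phi_m[B_K]=\mathcal O(1)$. They are therefore bounded independently of $\kappa$. With Eq. (18), this gives

$$G[\Phi]=\sum_{m\le2K+1}\eta^{m/2}G_m[B]+O(\eta^{K+1}).$$

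Subtract Eq. (19). The terms $m=0,1$ cancel, and Eq. (17) bounds the others by $C\eta\kappa^{-\sigma}$. Theorem 1 is proved.

## V. Derivation of convergence at arbitrary interaction strength

In this section constants may depend on $\rho$ and $L$. For $\kappa\ge L$ we have $\ell=L$. Regard all fields as columns on the Fock space of the box. The initial value $\varphi_0+\sqrt\eta B_K$ has norm at most $C\sqrt K$. This norm is conserved, since Eq. (2) propagates a column by a unitary operator.

**The limit $\kappa\to\infty$.** The potential has the absolutely convergent expansion

$$W(x)=\lambda L^{-3}\sum_k\hat U(k)e^{ik\cdot x}\int_\Lambda\Phi^\dagger(y)e^{-ik\cdot y}\Phi(y)\,dy .$$

The integral form of Eq. (2) is therefore a cubic equation for bounded operators. Picard iteration converges on intervals whose length depends only on the conserved norm.

The initial columns and their adjoints converge strongly as $\kappa\to\infty$. Products of uniformly bounded operators preserve this convergence. Hence $\Phi$ converges strongly, uniformly on $[0,T]$, to the solution $\Phi^K$ with initial value $\varphi_0+\sqrt\eta\,bP$.

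**The limit $K\to\infty$.** Let $Q_N$ project on at most $N=\lfloor K/2\rfloor$ *particles*. The exact field lowers the particle number by one, and $\|\hat\Phi Q_N\|\le\sqrt{\eta N}$. Its potential $\hat W$ commutes with these projections. Put

$$Z=\Phi^K-\hat\Phi,\qquad z(t)=\|ZQ_N\|+\|Z^\dagger Q_{N-1}\|.$$

The identity $W^K-\hat W=\lambda U*(\Phi^{K\dagger}Z+Z^\dagger\hat\Phi)$ gives

$$\|(W^K-\hat W)Q_N\|\le C\sqrt K\,z.$$

With $h_0=-\frac12\Delta+V$, we have

$$i\partial_tZ=(h_0+W^K)Z+(W^K-\hat W)\hat\Phi,$$

$$-i\partial_tZ^\dagger=Z^\dagger(h_0+\hat W)+\Phi^{K\dagger}(W^K-\hat W).$$

Duhamel's formula and Gronwall's inequality yield $z(t)\le e^{CKT}z(0)$.

Initially $Z=-\sqrt\eta\,b(1-P)$. The operator $b^\dagger$ adds at most one particle. Thus, for every $\zeta\ge2$,

$$z(0)\le CK\zeta^{-K}\|\zeta^{\mathcal N}Q_N\|.$$

Particles and quanta differ only in the mode $\varphi_0$, which is displaced by $\alpha_0=\sqrt\rho\,\|\varphi_0\|$. In this mode the $j$-particle state is $|j\rangle=(j!)^{-1/2}(b^\dagger+\alpha_0)^j|{-\alpha_0}\rangle$, where $|{-\alpha_0}\rangle$ is a coherent state. Put $\alpha_1=(\zeta^2-1)\alpha_0$. Commuting $\zeta^{\mathcal N}$ to the right gives

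$$\big\|\zeta^{\mathcal N}|j\rangle\big\|^2=e^{\alpha_0\alpha_1}\sum_{i=0}^j\binom ji\frac{\zeta^{2i}\alpha_1^{2(j-i)}}{(j-i)!}\le C_\zeta(2\zeta^2)^j .$$

Summing over $j\le N$ gives $\|\zeta^{\mathcal N}Q_N\|\le C_\zeta(2\zeta)^N$. Therefore

$$z(t)\le C_\zeta\,K\,e^{CKT}(2/\zeta)^{K/2}.$$

Since $\zeta$ is arbitrary, this decreases faster than every exponential. So does the Poisson tail of the particle number in $\Omega$. The same is then true of $\|Z(t)\Omega\|_{L^2}$.

Finally, $\Phi(0)\Omega=\varphi_0\Omega$, and every derivative of $W$ is bounded by $CK$. Induction on $s$ in Eq. (2) gives $\|\Phi(t)\Omega\|_{H^s}\le C_sK^s$, uniformly in $\kappa$. The vector $\hat\Phi\Omega$ is also smooth, as shown in Sec. IV C. Interpolation and Sobolev embedding extend the convergence to all pointwise derivatives. Theorem 2 follows from Eq. (5).

## VI. Derivation of the lower bound for models with a fixed number of fields

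In the uniform gas,

$$\Phi_1=\varphi\,L^{-3/2}\sum_ke^{ik\cdot x}(u_kb_k+v_kb_{-k}^\dagger).$$

Equation (14) becomes

$$i\dot u_k=(\tfrac12k^2+\lambda\hat U)u_k+\lambda\hat U\bar v_k,\qquad i\dot v_k=(\tfrac12k^2+\lambda\hat U)v_k+\lambda\hat U\bar u_k,$$

with $u_k(0)=1$ and $v_k(0)=0$. The expectation of $\Phi_2$ is spatially constant and does not contribute to $\Pi$. Lemma 3 gives

$$\Pi^{\alpha\beta}=\eta L^{-3}\sum_kk^\alpha k^\beta|v_k|^2+O(\eta^2).\tag{22}$$

For a small drive, Duhamel's formula gives

$$|v_k(2)|^2=\hat U(k)^2\Big|\int_0^2\lambda(t)e^{ik^2t}dt\Big|^2+O\big(\|\lambda\|_\infty^3|\hat U(k)|^3\big).$$

Hence

$$p(2)=\eta\iint\lambda(t)\lambda(t')\,\mathcal C_L(t-t')\,dt\,dt'+O(\eta\|\lambda\|_\infty^3)+O(\eta^2),\tag{23}$$

where $\mathcal C_L(t)=L^{-3}\sum_kk^2\hat U(k)^2\cos(k^2t)$.

As $L\to\infty$, this kernel converges uniformly on bounded intervals to $\mathcal C(t)=\int e^{i\omega t}d\mu(\omega)$. The measure $\mu$ is positive and symmetric, and it has finite moments. Its support is infinite because $U\ne0$. The matrix

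$$\partial_t^i\partial_{t'}^j\,\mathcal C(t-t')\big|_{t=t'},\qquad0\le i,j\le F,$$

is the Gram matrix of the first $F+1$ powers of $\mathrm i\omega$ in $L^2(\mu)$. It is therefore invertible.

Take two narrow smooth bumps of unit integral, supported just before and just after $t=1$. Let $\lambda_i^-$ and $\lambda_i^+$ be their $i$-th derivatives, multiplied by $(-1)^i$. For sufficiently narrow bumps and large $L$, the matrix

$$\mathcal A_{ij}=\iint\lambda_i^-(t)\lambda_j^+(t')\,\mathcal C_L(t-t')\,dt\,dt'$$

is close to this Gram matrix. Its singular values are then at least some $c_1>0$, independent of $L$.

Consider the drives $\lambda=\epsilon\sum_i(a_i\lambda_i^-+a_i'\lambda_i^+)$, where $a,a'$ are unit vectors in $\mathbb R^{F+1}$. The state of the model at $t=1$ is a continuous map from the sphere of vectors $a$ to $\mathbb R^F$. By the Borsuk–Ulam theorem, it has the same value at some pair $a,-a$.

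Choose $a'$ with $a\cdot\mathcal Aa'\ge c_1$. The model predicts the same pressure for the drives $(a,a')$ and $(-a,a')$. By Eq. (23), the true pressures differ by at least

$$\eta\,(4c_1\epsilon^2-C\epsilon^3)-C_\epsilon\eta^2 .$$

Fix $\epsilon$ small and then take $\rho$ large. One of the two predictions has error at least $c_1\epsilon^2\eta$. Theorem 3 is proved.

Equation (22) also identifies the source of the quantum fluctuations. For $\lambda=1$ we have the familiar Bogoliubov formula

$$|v_k|^2=\hat U(k)^2\,\frac{\sin^2\omega_kt}{\omega_k^2},\qquad\omega_k^2=\tfrac14k^4+k^2\hat U(k).$$

The coefficient of $\eta$ in the pressure therefore starts as $t^2\int_\Lambda\partial^\alpha U_L\,\partial^\beta U_L\,dx$. All flux divergences vanish in a uniform gas, so this growth is caused entirely by the interaction term of the pressure equation. This answers the question raised in Ref. [2]. The interaction does enter that equation at zero temperature, through pair correlations and at second order in $U$.

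## VII. Conclusion

The hydrodynamic hierarchy of a BEC has been closed by a matrix GP equation. The model retains all orders in the interaction radius and determines the tensors of every rank. At high density it is accurate to any prescribed order in $1/\rho$, with a number of fields bounded independently of the volume. In a fixed box it converges at any interaction strength. A fixed number of fields cannot improve the order of the mean-field error.

The results concern smooth potentials, coherent initial states and bounded time intervals. They do not cover hard spheres or the dilute limit at fixed potential. The model conserves the particle number exactly, but we do not claim exact conservation of its energy and momentum.

The comparison of coefficients in Eq. (17) holds for every volume. The condition $L^3\le\rho^{1-\theta}$ enters only through the remainder estimates, and we have not removed it. We have also not determined the optimal growth of $D$, which by Theorems 1 and 3 is unbounded but slower than every power of $\rho$.
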